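\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Heavy-traffic limits of $k$-limited polling systems\\ with any number of critically loaded queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
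We study a cyclic polling model with $N$ queues, $k$-limited service and renewal arrivals. The interarrival, service and switch-over times have general distributions with finite variance, and the switch-over times may be zero. We derive the limit of the stationary joint queue-length distribution as the arrival rates approach any point of the boundary of the stability region. The critically loaded queues split into asymptotically independent groups, each described by a reflected Brownian motion, and the scaled mean queue lengths converge as well. Under a density condition on their interarrival times, the stable queues converge to an independent polling system with longer switch-over times. For one critically loaded queue the limit is exponential, which proves a conjecture of Boon and Winands. For two critically loaded queues without switch-over times, a case that they left open, we obtain the joint limit law in closed form.
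\end{abstract}

\section{Introduction}\label{sect:intro}

The subject of this paper is a cyclic polling system in which the server handles at most $k_i$ customers per visit to queue $i$. Such limits prevent a busy queue from monopolising the server, and they are widely used in communication systems \cite{borst}. We determine the steady-state behaviour of the system in heavy traffic. One, several or all of the queues may become critically loaded, at equal or at different speeds.

The $k$-limited discipline lacks the branching structure \cite{resing} on which most of polling theory rests, and few heavy-traffic results are available for it. Lee \cite{lee} treated two queues of which one is served exhaustively. Boon and Winands \cite{bw14} considered two $k$-limited queues with Poisson arrivals, exponential service times and no switch-over times, assuming $\lambda_1/k_1<\lambda_2/k_2$ so that only one queue saturates. From a singular-perturbation expansion of the balance equations they obtained an exponential law for the critically loaded queue, a vacation model for the stable queue, and asymptotic independence. In \cite{bw16} they added exponential switch-over times and indicated the extension to $N$ queues, again with a single critically loaded queue. These are the strongest results known to us. They leave two questions unanswered: the limit when two queues saturate together is posed as an open problem in \cite{bw14}, and the limit for general distributions is Conjecture~1 of \cite{bw16}.

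The main contribution of this paper is a limit theorem, Theorem~\ref{thm:main}, that answers both questions and covers any number of queues and every boundary point with positive arrival rates. For the critically loaded queues it requires nothing beyond finite variances. Queues that saturate at comparable speeds form a group, and the scaled lengths in a group converge to the stationary law of a reflected Brownian motion. Different groups are independent in the limit. For a group of two queues without switch-over times we express the joint law through one-dimensional integrals of elementary functions. These two queues are dependent, in contrast to the regime of \cite{bw14}.

The limiting processes belong to known families. With switch-over times they are of the type introduced by Harrison and Reiman \cite{hr}. Without switch-over times the slowest group is constrained as in generalized processor sharing. The corresponding Skorokhod map was studied in \cite{dr,ramanan}, and process limits for that discipline were proved by Ramanan and Reiman \cite{rr03,rr08}. We give a short joint treatment of the two cases that also allows for the errors caused by polling. Our passage to the steady state, through a Lyapunov bound and uniqueness of the limiting stationary law, follows the strategy of \cite{gz,bl}. Independence under separated time scales was found for generalized Jackson networks in \cite{dgx}, and blockwise at process level in \cite{cdg}. Finally, Knessl \cite{knessl} and Morrison \cite{morrison} solved the diffusion approximation of two queues with head-of-the-line processor sharing. There the two coordinates move independently away from the boundary, whereas polling makes them correlated.

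Section~\ref{sect:model} describes the model and the heavy-traffic regime. Section~\ref{sect:analysis} contains the analysis and ends with the main result, which is discussed in Section~\ref{sect:final}. Three appendices contain the supporting proofs.

\section{Model description and notation}\label{sect:model}

One server visits the queues $Q_1,\dots,Q_N$ in cyclic order. A visit to $Q_i$ ends when $k_i$ customers have been served or the queue is empty, and it is followed by a switch-over time $S_i\ge0$. Interarrival times at $Q_i$ are distributed as $U_i/\lambda_i$, where $U_i>0$ has mean $1$ and variance $c_i^2$. Service times are distributed as $B_i>0$, with mean $b_i$, and each queue is served in order of arrival. All these times are independent and have finite variance. Only the rates $\lambda_i$ will vary.

Put $S=S_1+\dots+S_N$ and $s=\E[S]$. If $s>0$, the server keeps cycling when the system is empty. If $s=0$, it idles and starts a new visit at the queue that receives the next arrival (the lowest-numbered one in case of a tie). Arrivals are registered before any action of the server at the same instant.

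Let $N_i(t)$ be the number of customers in $Q_i$. The Markov state $\Xi(t)$ consists of the queue lengths, the residual interarrival times, the position of the server, the number served in the current visit, and the residual service or switch-over time. The system is called \emph{stationary} if $\Xi$ is. Define
\begin{equation}\label{delta}
m_i=k_ib_i,\qquad \nu_i=\frac{\lambda_i}{k_i},\qquad \delta_i=1-s\nu_i-\sum_{j=1}^N m_j\min(\nu_i,\nu_j).
\end{equation}
Thus $\nu_i$ is the number of cycles per time unit that $Q_i$ needs, and $\delta_i$ is its slack. With $\rho=\sum_j\lambda_jb_j$ we have $\min_i\delta_i=1-\rho-s\max_i\nu_i$. We always assume that this is positive, which is the usual stability condition \cite{fricker}. We say that $Q_i$ satisfies \emph{Condition} (D) if $U_i$ has a density that, for some $u_0$, is bounded away from zero on each compact subset of $[u_0,\infty)$. Phase-type, gamma, lognormal and Pareto distributions have this property.

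\paragraph{The heavy-traffic regime.}
We consider a sequence of stationary systems with $\lambda\to\lambda^*\in(0,\infty)^N$ and $\min_i\delta_i\to0$, and we omit the index of the sequence. Queue $i$ is \emph{critically loaded} if $\delta_i\to0$, that is, if $\nu_i^*=\lambda_i^*/k_i$ equals $\nu^*:=\max_j\nu_j^*$. The other queues are \emph{stable} and form the set $G_{L+1}$. We assume that the critically loaded queues are divided into groups $G_1,\dots,G_L$ such that, with $\eps_\ell=\min_{i\in G_\ell}\delta_i$ and $\bar\nu_\ell=\max_{i\in G_\ell}\nu_i$,
\begin{equation}\label{regime}
\frac{\eps_\ell}{\eps_{\ell+1}}\to0\quad(\ell<L),\qquad
\frac{\bar\nu_\ell-\nu_i}{\eps_\ell}\to\theta_i\in[0,\infty)\quad(i\in G_\ell).
\end{equation}
Every sequence has a subsequence of this form. Indeed, by \eqref{delta} the difference $\delta_i-\delta_j$ lies between two fixed positive multiples of $\nu_j-\nu_i$, so it suffices to group the queues by the order of magnitude of $\delta_i$. For the same reason, a queue in an earlier group eventually has a larger $\nu_i$ than any queue in a later group.

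The limit of group $\ell$ depends on the $\theta_i$, the $m_i$ and the parameters
\begin{equation}\label{params}
\begin{gathered}
a_i=\frac{\lambda_i^*c_i^2}{k_i^2},\qquad
\sigma_\ell=s+\sum_{j\in G_1\cup\dots\cup G_{\ell-1}}m_j,\qquad
M_\ell=\sigma_\ell+\sum_{j\in G_\ell}m_j,\\
v_\ell=\nu^*\Var S+\sum_{j=1}^N\lambda_j^*\Var B_j+\sum_{j\in G_{\ell+1}\cup\dots\cup G_{L+1}}m_j^2a_j .
\end{gathered}
\end{equation}
We drop the subscript $\ell$ when the group is fixed. Paths are right-continuous, and $f(u,t)$ stands for $f(t)-f(u)$. The letter $C$ denotes positive constants that are uniform for $\lambda$ in a compact subset of $(0,\infty)^N$.

\section{Analysis}\label{sect:analysis}

We first derive three pathwise relations, and use them to show that $\delta_iN_i$ remains bounded in distribution. We then introduce the limiting process and treat the groups one at a time, from the slowest to the fastest, ending with the stable queues. Finally we compute the limit law for groups of one and of two queues.

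\subsection{Balance relations}

If $s>0$, we regard switching as an extra queue $Q_0$ that is never empty, with $k_0=1$ and $m_0=s$. One service at $Q_0$ consists of the switch-over times of one cycle. Let $\I=\{0,\dots,N\}$ if $s>0$, and $\I=\{1,\dots,N\}$ otherwise. Let $A_j(t)$ and $D_j(t)$ count the arrivals and departures at $Q_j$ in $(0,t]$, so that $D_0$ counts completed cycles. Let $T_j(t)$ be the time spent on $Q_j$ and $I(t)$ the idle time. Put
\[
q_j=\frac{N_j}{k_j},\quad d_j=\frac{D_j}{k_j},\quad \alpha_j(t)=\frac{A_j(t)}{k_j}-\nu_jt,\quad \beta_j=T_j-m_jd_j,\quad \beta=\sum_{j\in\I}\beta_j .
\]
For $u\le t$ we then have
\begin{align}
q_j(u,t)&=\nu_j(t-u)+\alpha_j(u,t)-d_j(u,t),\qquad j\ge1,\label{flow}\\
\sum_{j\in\I}m_jd_j(u,t)&=t-u-I(u,t)-\beta(u,t),\label{time}\\
d_j(u,t)&\le d_i(u,t)+1\quad\text{if $Q_i$ is nonempty throughout $[u,t]$},\qquad i,j\in\I.\label{fair}
\end{align}
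The first two relations are bookkeeping. For the third, suppose that the departures from $Q_j$ in $(u,t]$ belong to $n$ visits, so that $d_j(u,t)\le n$. Between these visits lie $n-1$ complete visits to $Q_i$, each with $k_i$ departures.

\subsection{Bounds on the stationary queue lengths}

Fix a queue $i\ge1$. As in the analysis of generalized processor sharing \cite{pg}, we consider it together with all less demanding queues. Let $J=\{j\ge1:\nu_j\le\nu_i\}$ and $\sigma_J=\sum_{j\in\I\setminus J}m_j$, so that $\delta_i=1-\sigma_J\nu_i-\sum_{j\in J}m_j\nu_j$. Define
\[
W_J=\sum_{j\in J}m_jq_j,\qquad \Phi=W_J+\sigma_J\max_{j\in J}q_j,\qquad
\Omega_J[u,t]=1+\sup_{u\le t'\le t}\Big(|\beta(u,t')|+\sum_{j\in J}|\alpha_j(u,t')|\Big).
\]

\begin{lemma}\label{lem:lyap}
For all $u\le t$,
\[
\Phi(t)\le\big(\Phi(u)-\delta_i(t-u)\big)^++C\,\Omega_J[u,t].
\]
\end{lemma}

\begin{proof}
We may take $u=0$. Write $\Omega=\Omega_J[0,t]$. If $\sigma_J=0$, then $s=0$, $J$ contains all queues and $\Phi=W_J$. Let $t_0$ be the start of the busy period in progress at $t$, or $0$ if it started earlier; if the system is empty at $t$, there is nothing to prove. By \eqref{flow} and \eqref{time}, $\Phi(t_0,t)\le-\delta_i(t-t_0)+C\Omega$. Since $\Phi(t_0)\le C$ when $t_0>0$, the claim follows.

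Now let $\sigma_J>0$. Suppose that $Q_l$, $l\in J$, is nonempty throughout $[t_0,t_1]\subset[0,t]$. By \eqref{time} and \eqref{fair},
\[
\sum_{j\in J}m_jd_j(t_0,t_1)\ge t_1-t_0-\beta(t_0,t_1)-\sigma_J\big(d_l(t_0,t_1)+1\big).
\]
Eliminating the $d_j$ with \eqref{flow} and using $\nu_l\le\nu_i$ gives
\begin{equation}\label{drift}
(W_J+\sigma_Jq_l)(t_0,t_1)\le-\delta_i(t_1-t_0)+C\Omega .
\end{equation}
Given $t_1\le t$ with $\Phi(t_1)>0$, let $l$ maximise $q_l(t_1)$, and let $t_0$ be the smallest time such that $Q_l$ is nonempty on $[t_0,t_1]$. If $t_0=0$, then \eqref{drift} yields $\Phi(t_1)\le\Phi(0)-\delta_it_1+C\Omega$. Otherwise $q_l(t_0)\le1$. Moreover $W_J\le\varrho\Phi$, where $\varrho=\sum_Jm_j/(\sigma_J+\sum_Jm_j)<1$. Hence
\[
\Phi(t_1)\le\varrho\,\Phi(t_0)-\delta_i(t_1-t_0)+C\Omega .
\]
In both cases, the quantity $E=\sup_{t'\le t}[\Phi(t')-(\Phi(0)-\delta_it')^+]\ge0$ satisfies $\Phi(t_1)\le(\Phi(0)-\delta_it_1)^++\varrho E+C\Omega$. Thus $E\le\varrho E+C\Omega$.
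\end{proof}

In the next proof, $R(t)$ is the largest residual time in $\Xi(t)$, and $X=S+\sum_j(B_j+U_j/\underline\lambda)$, with $\underline\lambda>0$ a lower bound for the arrival rates. The estimates on $R$ and $\Omega_J$ that we use are proved in Appendix~\ref{app:A}.

\begin{proposition}\label{prop:bounds}
(i) Let $p\ge2$, and suppose that all $U_j$, $B_j$ and $S_j$ have finite $p$-th moments. Then the variables $(\delta_iN_i)^{p-1}$ are uniformly integrable over all stationary systems with $\lambda$ in a compact subset of $(0,\infty)^N$.

(ii) If all queues satisfy (D), then $\Xi$ has exactly one stationary law.
\end{proposition}

\begin{proof}
(i) Write $\delta=\delta_i\le1$, and apply Lemma~\ref{lem:lyap} on $[0,2y/\delta^2]$. By stationarity,
\[
\P[\delta\Phi>y]\le\P[\delta\Phi>2y]+g(y),\qquad g(y)=\P\big[C\,\Omega_J[0,2y/\delta^2]>y/\delta\big].
\]
Iterating gives $\P[\delta\Phi>y]\le\sum_{n\ge0}g(2^ny)$. For $y$ larger than a constant, Lemma~\ref{lem:fluct} with $r=p$ and $x=y/(C\delta)$ gives
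\[
g(y)\le C\delta^{-1}\E\big[X;X>y/(C\delta)\big]+Cy^{-p}.
\]
Since $p\ge2$, it follows that for large $y_0$,
\[
\int_{y_0}^\infty y^{p-2}\,\P[\delta\Phi>y]\dd y\le2\int_{y_0}^\infty y^{p-2}g(y)\dd y\le C\,\E[X^p;X>y_0/C]+\frac{C}{y_0}.
\]
The right-hand side does not depend on $\lambda$ and tends to zero as $y_0\to\infty$. Finally, $N_i\le C\Phi$.

(ii) Choose $i$ with maximal $\nu_i$, so that $J$ contains all queues, and start from a fixed state. For $t\ge1$, Lemmas~\ref{lem:lyap} and~\ref{lem:fluct} give
\[
\E[\Phi(u+t)]\le\E[\Phi(u)]-\delta t\,\P[\Phi(u)>\delta t]+C\big(\sqrt t+\E[R(u)]\big).
\]
Let $\mu_T$ be the law of $\Xi(u)$ averaged over $u\in[0,T]$. Integrating over $u$ and using \eqref{A3}, we find $\limsup_{T\to\infty}\mu_T(\Phi>\delta t)\le C/(\delta\sqrt t)$. Together with \eqref{A3}, this shows that $\mu_T$ is tight as $T\to\infty$. A time shift by $t$ changes $\mu_T$ by at most $2t/T$ in total variation, so Lemma~\ref{lem:doeblin} applies.
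\end{proof}

\subsection{The limiting process}\label{sect:limit}

Fix a group $G$ with parameters \eqref{params}. If $\sigma>0$, let $\bar G=G\cup\{*\}$, where the extra index has weight $m_*=\sigma$ and represents the switch-over times and all earlier groups. If $\sigma=0$, let $\bar G=G$. Let $\Psi$ be the identity map if $\sigma>0$, and the reflection map $\Psi f(t)=f(t)+\sup_{u\le t}(-f(u))^+$ if $\sigma=0$.

An \emph{input} consists of a vector $z^0\in[0,\infty)^G$ and paths $\xi_j$ ($j\in G$) and $w$ that start at $0$. We set $z_*^0=0$ and $\xi_*=0$. A path $z=(z_j)_{j\in\bar G}$ with left limits, and with $z_j\ge0$ for $j\in G$, is an \emph{$\eta$-solution} on $[0,T]$ if the following conditions hold there.
\begin{itemize}
\item[(S0)] For each $j$, $|z_j(0)-z_j^0|\le\eta$ and the jumps of $z_j$ have size at most $\eta$.
\item[(S1)] Call $i$ \emph{active} on $[u,t]$ if $i=*$ or $z_i>0$ throughout $[u,t]$. For every active $i$ and every $j\in\bar G$, $(z_i-z_j)(u,t)\le(\xi_i-\xi_j)(u,t)+\eta$.
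\item[(S2)] $\big|\sum_{j\in\bar G}m_jz_j-\Psi\big(\sum_{j\in G}m_jz_j^0+w\big)\big|\le\eta$.
\end{itemize}
A \emph{solution} is a $0$-solution on every interval $[0,T]$. Conditions (S1) and (S2) are the counterparts of \eqref{fair} and \eqref{time}. The Brownian input is
\begin{equation}\label{input}
\xi_j(t)=-\theta_jt+\chi_j(t),\qquad w(t)=-t+\sum_{j\in G}m_j\chi_j(t)+\chi(t),
\end{equation}
where the $\chi_j$ and $\chi$ are independent driftless Brownian motions with variances $a_j$ and $v$, independent of $z^0$. The next proposition is proved in Appendix~\ref{app:B}.

\begin{proposition}\label{prop:limit}
(i) Every continuous input has a unique solution. Every $\eta$-solution on $[0,T]$ for this input is within $C\eta$ of it, with $C$ independent of $T$. The solution is a Lipschitz function of the input in the supremum norm.

(ii) For the input \eqref{input}, the coordinates $Z=(Z_j)_{j\in G}$ of the solution form a Markov process with at most one stationary law.

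(iii) If $v>0$, then $\P[Z_j=0]=0$ for all $j\in G$ under a stationary law.
\end{proposition}

For $\sigma>0$, (S1) says that $Y_j=Z_j-Z_j(0)-Z_*-\xi_j$ is nondecreasing and is constant on intervals where $Z_j>0$. Solving (S2) for $Z_*$ gives
\begin{equation}\label{srbm}
Z_j=Z_j(0)+\xi_j+Z_*+Y_j,\qquad Z_*=\frac1M\Big(w-\sum_{l\in G}m_l\xi_l-\sum_{l\in G}m_lY_l\Big).
\end{equation}
So $Z$ is a reflected Brownian motion in the orthant, with covariance matrix $\operatorname{diag}(a_j)+(v/M^2)\mathbf1\mathbf1^\top$ and reflection matrix $\mathrm{Id}-\mathbf1m^\top/M$. For $\sigma=0$ this matrix is singular, which is why we work with (S1) and (S2) instead.

\subsection{The critically loaded queues}

\begin{proposition}\label{prop:critical}
For each $\ell\le L$, the process $Z$ of group $\ell$ has a unique stationary law $\pi_\ell$, and $(\eps_\ell\,q_j(t/\eps_\ell^2))_{j\in G_\ell}$ converges weakly to its stationary version. The vectors $(\eps_\ell\,q_j(0))_{j\in G_\ell}$, $\ell=1,\dots,L$, converge jointly to $\pi_1\otimes\dots\otimes\pi_L$.
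\end{proposition}

\begin{proof}
We use induction on $\ell$. Write $G=G_\ell$, $\eps=\eps_\ell$, $\bar\nu=\bar\nu_\ell$ and $\hat f(t)=\eps f(t/\eps^2)$. Let $F=G_{\ell+1}\cup\dots\cup G_{L+1}$ and $H=\I\setminus(G\cup F)$. Then $\sum_Hm_j=\sigma$ and, eventually,
\begin{equation}\label{epsid}
\eps=1-\sigma\bar\nu-\sum_{j\in G\cup F}m_j\nu_j .
\end{equation}
Let $\mathbf Y(t)$ be the vector of all $\eps_{\ell'}q_j(t)$ with $j\in G_{\ell'}$ and $\ell'<\ell$.

Suppose first that $v_{\ell'}=0$ for some $\ell'<\ell$. Then all service and switch-over times are deterministic, as are the interarrival times in $G\cup F$. Hence $\Omega_{G\cup F}\le C$, and Lemma~\ref{lem:lyap} together with stationarity shows that the queues in $G$ are bounded by a constant. Also $v=0$ and $a_j=0$ for $j\in G$, so $Z\equiv0$ is the stationary solution, and the claim holds.

In the remaining case, the earlier groups have continuous limits on their own, longer, time scales, and these are positive at time $0$ by Proposition~\ref{prop:limit}(iii). Therefore, for each fixed $T$,
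\begin{equation}\label{frozen}
\P\big[\text{some queue in $H$ is empty during }[0,T/\eps^2]\big]\to0,\qquad
\sup_{t\le T/\eps^2}|\mathbf Y(t)-\mathbf Y(0)|\xrightarrow{\ \P\ }0 .
\end{equation}
Below we work on the event that no queue in $H$ is empty, and all paths are restricted to $[0,T]$ after scaling.

\emph{Step 1: the input.} By Lemma~\ref{lem:fluct}, $\hat\alpha_j$ and $\hat\beta_j$ are bounded in probability in the supremum norm. By Lemma~\ref{lem:lyap} with $J=G\cup F$ and Proposition~\ref{prop:bounds}, so is $\hat q_j$ for $j\in G\cup F$. Hence \eqref{flow} gives $\eps^2d_j(t/\eps^2)\to\nu_j^*t$ for these $j$. If $H\neq\emptyset$, the server does not idle, and by \eqref{fair} the $d_j$ with $j\in H$ differ by at most $1$. Then \eqref{time} and \eqref{epsid} give $\eps^2d_j(t/\eps^2)\to\nu^*t$ for $j\in H$.

Now apply Donsker's theorem and a random time change to the random walks in \eqref{sandwich}. The processes $\hat\alpha_j$, $\hat\beta_j$ ($j\ge1$) and $\hat\beta_0$ converge jointly to independent Brownian motions with variances $a_j$, $\lambda_j^*\Var B_j$ and $\nu^*\Var S$. The state $\Xi(0)$ affects only the first step of each walk, and that step vanishes under the scaling. So along any subsequence on which $(\mathbf Y(0),(\hat q_j(0))_{j\in G})$ converges, its limit is independent of these Brownian motions.

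\emph{Step 2: the later groups vanish.} If $F\ne\emptyset$, take $i\in F$ with maximal $\nu_i$. Then $J=F$ in Lemma~\ref{lem:lyap}, and $\delta_i/\eps\to\infty$. Proposition~\ref{prop:bounds} gives $\hat\Phi(0)\to0$ in probability, and $\sup\hat\Phi$ is bounded in probability by Step~1. Fix $h>0$ and apply the lemma on the scaled intervals $[(t-h)^+,t]$. With probability tending to one, the positive part in the lemma vanishes for all $t\ge h$. For $t<h$ it is at most $\hat\Phi(0)$. The other term is at most $C$ times the sum of $\eps$ and the oscillations of $\hat\alpha_j$ and $\hat\beta$ over intervals of length $h$. Letting $h\downarrow0$ shows that $\sup\hat q_j\to0$ in probability for $j\in F$.

\emph{Step 3: an approximate solution.} Put $z_j=\hat q_j$ for $j\in G$. If $\sigma>0$, put $d_*=\sigma^{-1}\sum_Hm_jd_j$ and $z_*(t)=\bar\nu t/\eps-\hat d_*(t)$. Consider the input
\[
z^0=(z_j(0))_{j\in G},\qquad
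\xi_j'(t)=\hat\alpha_j(t)-\frac{\bar\nu-\nu_j}{\eps}\,t,\qquad
w'(t)=-t+\sum_{j\in G\cup F}m_j\hat\alpha_j(t)+\hat\beta(t).
\]
By Step~1 and \eqref{regime}, $(\xi',w')$ converges to \eqref{input}. By \eqref{flow},
\[
z_j(t)-\xi'_j(t)=z_j(0)+\bar\nu t/\eps-\hat d_j(t),\qquad j\in\bar G.
\]
Hence \eqref{fair} is exactly (S1) with $\eta=\eps$. The jumps of $z$ vanish, because $m_jd_j=T_j-\beta_j$ with $T_j$ continuous and $\hat\beta_j$ converging to a continuous limit. Next, \eqref{flow}, \eqref{time} and \eqref{epsid} give
\[
\sum_{j\in\bar G}m_jz_j+\sum_{j\in F}m_j\hat q_j=\sum_{j\in G\cup F}m_j\hat q_j(0)+w'+\hat I .
\]
If $\sigma>0$, then $\hat I=0$. If $\sigma=0$, the left-hand side is nonnegative and $\hat I$ increases only when it is zero, so it equals $\Psi$ applied to the first two terms on the right. In view of Step~2, (S2) holds with an error that tends to zero in probability. Thus $z$ is an $\eta$-solution with $\eta\to0$ in probability.

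\emph{Step 4: identification.} By Proposition~\ref{prop:bounds}, every subsequence has a further subsequence along which $(\mathbf Y(0),z^0)$ converges, say to $(\mathbf Y,Z(0))$. By Skorokhod's representation theorem and Proposition~\ref{prop:limit}(i), $z$ converges jointly with it to the solution started at $Z(0)$, driven by Brownian motions independent of $(\mathbf Y,Z(0))$. Stationarity and \eqref{frozen} imply that $(\mathbf Y,Z(t))$ has the law of $(\mathbf Y,Z(0))$ for every $t$. Hence, for bounded $g\ge0$, the measure $\E[g(\mathbf Y);Z(0)\in\cdot\,]$ is invariant for $Z$. Taking $g=1$ shows that a stationary law $\pi_\ell$ exists. By Proposition~\ref{prop:limit}(ii), each of these measures is a multiple of $\pi_\ell$. So $Z(0)$ has law $\pi_\ell$ and is independent of $\mathbf Y$, whatever the subsequence.
\end{proof}

\begin{proposition}\label{prop:waiting}
Let $\mathcal W_i$ be the waiting time of a typical customer of $Q_i$, where $i\in G_\ell$. Then $\eps_\ell\mathcal W_i$ converges in distribution to $Z_i/\nu^*$, where $Z$ has law $\pi_\ell$.
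\end{proposition}

\begin{proof}
Write $\eps=\eps_\ell$. By Proposition~\ref{prop:critical}, $\eps N_i$ is asymptotically constant over periods of length $O(1/\eps)$. Hence both $\eps A_i(t/\eps)$ and $\eps D_i(t/\eps)$ tend to $\lambda_i^*t$ in probability, locally uniformly in $t$. A customer arriving at time $t/\eps$ has number $n=N_i(0)+A_i(t/\eps)$, and enters service between departures $n-1$ and $n$. Its waiting time multiplied by $\eps$ is therefore $\eps N_i(0)/\lambda_i^*+o_\P(1)$, uniformly in $t\le1$. The law of $\mathcal W_i$ is obtained by summing over the arrivals in $(0,1/\eps]$ and dividing by their mean number $\lambda_i/\eps$. Since $\eps A_i(1/\eps)/\lambda_i\to1$ in $L^1$, the claim follows.
\end{proof}

\subsection{The stable queues}

The \emph{reduced system} is the model with rates $\lambda^*$ in which every critically loaded queue is saturated, that is, never empty. It is a polling system for the stable queues, in which a visit to a critically loaded queue $j$ adds $k_j$ service times to the switch-over time. Its state $\Xi'$ is $\Xi$ without the lengths and the residual interarrival times of the saturated queues.

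\begin{proposition}\label{prop:stable}
Suppose that there are stable queues and that they satisfy (D). Then the reduced system has a unique stationary law $\pi'$, and the convergence in Proposition~\ref{prop:critical} extends to $\pi_1\otimes\dots\otimes\pi_L\otimes\pi'$ when $\Xi'(0)$ is added as a last coordinate. The marginal law of $\Xi'(0)$ converges in total variation.
\end{proposition}

\begin{proof}
Let $\mathbf Y(t)$ now contain the scaled lengths of all critically loaded queues. Condition (D) implies $c_j^2>0$ for stable $j$, so $v_\ell>0$ for all $\ell$. As in \eqref{frozen}, on a fixed interval $[0,T]$ we have $\sup_t|\mathbf Y(t)-\mathbf Y(0)|\to0$ in probability, and with probability tending to one no critically loaded queue is empty. (If the server is idle, we give $\Xi'$ an arbitrary fixed value.)

Given $\Xi(0)$, start the reduced system in $\Xi'(0)$ and give it the same service and switch-over times. Since $U_j$ has a density, the law of $U_j/\lambda_j$ converges in total variation to that of $U_j/\lambda_j^*$. The number of arrivals in $[0,T]$ is tight. We can therefore couple the interarrival times so that the reduced system agrees with $\Xi'$ on $[0,T]$ with probability tending to one.

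Let $g\ge0$ be bounded and uniformly continuous, with $\lim\E[g(\mathbf Y(0))]>0$, and put
\[
\mu=\E\big[g(\mathbf Y(0));\,\Xi'(0)\in\cdot\,\big]\big/\E[g(\mathbf Y(0))].
\]
By stationarity, $\mu$ is unchanged if both time arguments are replaced by $t$. Hence $\sup_{t\le T}\|\mu P^t-\mu\|\to0$, where $P^t$ is the semigroup of the reduced system and $\|\cdot\|$ is the total variation norm. The measures $\mu$ are tight by Proposition~\ref{prop:bounds} and Lemma~\ref{lem:fluct}, because $\delta_j$ has a positive limit for stable $j$. Lemma~\ref{lem:doeblin} shows that $\mu\to\pi'$ in total variation. The limit does not depend on $g$, which proves the independence.
\end{proof}

\subsection{Explicit distributions}

Throughout this subsection $Z$ is the stationary limit of a group $G$, and $W=\sum_{j\in G}m_jZ_j$.

\begin{proposition}\label{prop:mean}
If $G=\{i\}$, then $Z_i$ is exponential with mean $(M^2a_i+v)/(2M)$ (and is zero if this mean is zero). For any group,
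\begin{equation}\label{pcl}
\sum_{j\in G}m_j(1+\sigma\theta_j)\,\E[Z_j]=\frac12\sum_{j\in G}m_j\Big((m_j+\sigma)a_j+\frac vM\Big).
\end{equation}
\end{proposition}

\begin{proof}
If $\sigma=0$, then by (S2) $W$ is a reflected Brownian motion with drift $-1$ and variance $\sum m_j^2a_j+v$. Its stationary law is exponential with mean half that variance, which gives both statements.

Let $\sigma>0$. If $G=\{i\}$, then $\theta_i=0$, and \eqref{srbm} shows that $Z_i$ is a reflected Brownian motion with drift $-1/M$ and variance $a_i+v/M^2$. For general $G$, apply It\^o's formula to $f(Z)=\sigma\sum m_jZ_j^2+W^2$. Use \eqref{srbm}, $Z_j\dd Y_j=0$ and $\mathrm dW=\mathrm dw-\sigma\dd Z_*$. The terms in $\mathrm dZ_*$ cancel, leaving
\[
\mathrm df(Z)=2\sigma\sum_{j\in G}m_jZ_j\dd\xi_j+2W\dd w+\sum_{j\in G}m_j\Big((m_j+\sigma)a_j+\frac vM\Big)\dd t .
\]
We have $\E|Z(0)|<\infty$ by Proposition~\ref{prop:bounds}, and hence $\E\sup_{t\le1}|Z(t)|<\infty$ by the Lipschitz property. By the Burkholder--Davis--Gundy inequality, the stochastic integrals against $\chi_j$ and $\chi$ are martingales. Thus $f(Z(1))-f(Z(0))$ is integrable. It is a difference of identically distributed variables, so its mean is zero, which is \eqref{pcl}.
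\end{proof}

Now let $G=\{1,2\}$ and $\sigma=0$, and assume that $a_1a_2+(a_1+a_2)v>0$. This holds, for instance, when neither arrival stream is deterministic. Define positive numbers $\Sigma_1,\Sigma_2$ and a real number $\kappa$ by
\[
\Sigma_1^2=m_1^2a_1+m_2^2a_2+v,\qquad \kappa=\frac{m_1a_1-m_2a_2}{\Sigma_1^2},\qquad \Sigma_2^2=a_1+a_2-\kappa^2\Sigma_1^2 .
\]
Here $\Sigma_1^2\Sigma_2^2=M^2a_1a_2+(a_1+a_2)v>0$. The linear map
\[
\T(z)=\frac{m_1z_1+m_2z_2}{\Sigma_1}+\ii\,\frac{z_1-z_2-\kappa(m_1z_1+m_2z_2)}{\Sigma_2}
\]
sends the quadrant to the wedge between the angles $\psi_-=\arg\T(0,1)$ and $\psi_+=\arg\T(1,0)$, where $-\pi/2<\psi_-<\psi_+<\pi/2$. Let $\Theta=\psi_+-\psi_-$. Define $r>0$, $\varphi\in[0,\Theta]$, $\gamma>0$ and $\omega$, with $|\psi_-+\omega|<\pi/2$, by
\[
\T(z)=r\e^{\ii(\psi_-+\varphi)},\qquad \frac1{\Sigma_1}+\ii\,\frac{\theta_2-\theta_1+\kappa}{\Sigma_2}=\gamma\e^{\ii(\psi_-+\omega)} .
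\]
Finally, for $x>0$ and $\phi\notin2\Theta\mathbb Z$, let
\begin{equation}\label{J}
\J(x,\phi)=\frac1{2\Theta}\int_0^\infty\frac{\e^{-x\cosh t}\,\sin(\pi\phi/\Theta)}{\cosh(\pi t/\Theta)-\cos(\pi\phi/\Theta)}\dd t
+\sum_{\phi<2n\Theta\le0}\e^{-x\cos(\phi-2n\Theta)}-\sum_{0<2n\Theta<\phi}\e^{-x\cos(\phi-2n\Theta)} .
\end{equation}
The sums run over integers $n$ and are finite. We show in Appendix~\ref{app:C} that $\J$ extends smoothly to all real $\phi$.

\begin{proposition}\label{prop:two}
In this setting $W$ is exponential with mean $\Sigma_1^2/2$, and for $z_1,z_2>0$,
\begin{equation}\label{two}
\P\big[Z_1>z_1\,\big|\,W=m_1z_1+m_2z_2\big]=\e^{\gamma r\cos(\varphi-\omega)}\Big(\J(\gamma r,\varphi-\omega)+\J(\gamma r,\varphi+\omega)\Big).
\end{equation}
\end{proposition}

\begin{proof}
The law of $W$ was found in the previous proof. For \eqref{two} we use a pathwise form of Siegmund's duality between reflection and absorption \cite{siegmund}.

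Write $\T(Z(t))=x(t)+\ii y(t)$, so that $x=W/\Sigma_1$. The process $V=(\xi_1-\xi_2-\kappa w)/\Sigma_2$ is a Brownian motion with unit variance and drift $(\theta_2-\theta_1+\kappa)/\Sigma_2$. It is uncorrelated with $w$, and hence independent of the process $x$. On intervals where $W>0$, the difference $W-w$ is constant. So (S1) shows that $y-V$ is nondecreasing while $Z_2>0$, and nonincreasing while $Z_1>0$.

Fix $T>0$ and $\psi\in(\psi_-,\psi_+)$, and put
\[
\tilde y(t)=x(T)\tan\psi+V(t)-V(T),\qquad 0\le t\le T .
\]
A stationary one-dimensional reflected Brownian motion is reversible. Hence, given $x(T)$, the path $x+\ii\tilde y$ run backwards from $T$ is a standard planar Brownian motion with drift $-\gamma\e^{\ii(\psi_-+\omega)}$, up to the moment when it reaches the boundary of the wedge.

Suppose that this first happens at time $u\ge0$, on the side $\psi_-$. Then $y(u)\ge\tilde y(u)$. At any $t\in(u,T]$ with $y(t)<\tilde y(t)$, the point $x(t)+\ii y(t)$ lies strictly below the side $\psi_+$. There $Z_2>0$, so $y-\tilde y$ is locally nondecreasing. Consequently $y-\tilde y$ cannot become negative, and $\arg\T(Z(T))\ge\psi$. In the same way, an exit through the side $\psi_+$ implies $\arg\T(Z(T))\le\psi$.

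The planar Brownian motion leaves the wedge in finite time, since its real part has negative drift, and almost surely not at the apex. Let $h$ be its probability of leaving through the side $\psi_-$, started at the point with real part $x(0)$ and argument $\psi$. Letting $T\to\infty$ and using stationarity, we obtain
\[
\P[\arg\T(Z)>\psi\mid W]\le h\le\P[\arg\T(Z)\ge\psi\mid W].
\]
By Lemma~\ref{lem:wedge}, $h$ is the right-hand side of \eqref{two}. It is continuous in $\psi$, so equality holds. For fixed $W$, the argument of $\T(Z)$ is an increasing function of $Z_1$, which completes the proof.
\end{proof}

\begin{remark}
A group of two queues with $\sigma>0$ gives the planar process \eqref{srbm}. Its reflection matrix has positive diagonal and determinant $\sigma/M>0$, and the inverse of this matrix sends the drift to the negative vector $(-\theta_j-1/\sigma)_j$. For such processes, with nonsingular covariance, Franceschi and Raschel \cite[Theorem~1]{fr} express the Laplace transform of the stationary law by an explicit Cauchy integral.
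\end{remark}

\subsection{Main result}

We now collect the results of this section.

\begin{theorem}\label{thm:main}
Consider any sequence of stationary $k$-limited polling systems in the regime \eqref{regime}, with interarrival, service and switch-over times of finite variance.
\begin{enumerate}
\item[(a)] The vectors $(\eps_\ell N_i/k_i)_{i\in G_\ell}$, $\ell=1,\dots,L$, converge jointly in distribution to independent vectors. The limit $Z$ of group $\ell$ has the unique stationary law of the process defined by (S0)--(S2) and \eqref{input}. The scaled waiting time $\eps_\ell\mathcal W_i$ converges to $Z_i/\nu^*$.
\item[(b)] If the stable queues satisfy (D), their unscaled lengths converge jointly with the vectors in (a). The limit is independent of those in (a), and has the stationary queue-length distribution of the reduced system.
\item[(c)] The means of the queue lengths in (a) and (b) converge. If all $U_j$, $B_j$ and $S_j$ have finite $p$-th moments, $p\ge2$, then so do their joint moments of total order at most $p-1$.
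\item[(d)] If $G_\ell=\{i\}$, the limit of $\delta_iN_i$ is exponential with mean $k_i(M_\ell^2a_i+v_\ell)/(2M_\ell)$. If $s=0$ and $G_1=\{1,2\}$ with $a_1a_2+(a_1+a_2)v_1>0$, the joint limit of $(1-\rho)(N_1/k_1,N_2/k_2)$ is given by Proposition~\ref{prop:two}.
\end{enumerate}
If all queues satisfy (D), each system in the sequence has exactly one stationary version.
\end{theorem}

\begin{proof}
Part (a) follows from Propositions~\ref{prop:critical} and~\ref{prop:waiting}, part (b) from Proposition~\ref{prop:stable}, and part (d) from Propositions~\ref{prop:mean} and~\ref{prop:two}. Part (c) and the last statement follow from Proposition~\ref{prop:bounds}.
\end{proof}

\section{Final remarks and suggestions for further research}\label{sect:final}

\paragraph{Interpretation.}
Group $\ell$ evolves on the time scale $\eps_\ell^{-2}$. On that scale the earlier groups never empty, so they act as additional switch-over time; this is the parameter $\sigma_\ell$. The later groups pass on their input without visible delay, so they only add noise; this is the last term of $v_\ell$. Within a group, a queue that empties shortens the cycle for the others, which produces the oblique reflection. Identity \eqref{pcl} is a heavy-traffic analogue of the pseudo-conservation law \cite{bg}. It determines the mean queue lengths in a symmetric group of any size.

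\paragraph{One critically loaded queue.}
Take $N=2$ and $\lambda_1^*/k_1<\lambda_2^*/k_2$, and put $b_2'=b_2+s/k_2$. By Theorem~\ref{thm:main}(d), $(1-\rho-s\lambda_2/k_2)N_2$ is asymptotically exponential with mean
\[
\frac1{2b_2'}\Big(\lambda_1^*\big(\Var B_1+c_1^2b_1^2\big)+\lambda_2^*\big(\Var B_2+\Var S/k_2+c_2^2(b_2')^2\big)\Big).
\]
This is Conjecture~1 of \cite{bw16}. For Poisson arrivals, exponential service and $s=0$, the mean becomes $1-\lambda_1^*b_1+\lambda_1^*b_1^2/b_2$. Together with part (b), this recovers the main result of \cite{bw14} without postulating an expansion of the stationary probabilities.

\paragraph{Two critically loaded queues.}
The open case of \cite{bw14}, $\lambda_1/k_1=\lambda_2/k_2$, is Proposition~\ref{prop:two} with
\[
\theta_1=\theta_2=0,\qquad a_i=\lambda_i^*/k_i^2,\qquad v=\lambda_1^*b_1^2+\lambda_2^*b_2^2.
\]
For two identical queues this gives $\Theta=\arccos(-1/3)$ and $\omega=\Theta/2$. Other values of $\theta_1,\theta_2$ cover the window in which $\lambda_1/k_1-\lambda_2/k_2$ is of order $1-\rho$. If this difference tends to zero more slowly than $1-\rho$, there are two groups, and the limits are independent exponentials on different scales.

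Inside the window the two queues are always dependent. Indeed, \eqref{J} gives $\J(0+,\phi)=\frac12(1-\phi/\Theta)$, so \eqref{two} tends to $1-\varphi/\Theta$ as $r\downarrow0$. Therefore
\[
g(x_1,x_2)=\lim_{t\downarrow0}t^{-1}\,\P[Z_1\le tx_1,\,Z_2\le tx_2]
\]
is the integral over $[0,x_1]\times[0,x_2]$ of a density comparable to $1/(z_1+z_2)$. Independence would give $g(x,1)g(1,x)=g(x,x)g(1,1)=x\,g(1,1)^2$, whereas the left-hand side is $O(x^2\log^2x)$ as $x\downarrow0$.

\paragraph{Further research.}
For a group of three or more queues, Theorem~\ref{thm:main} characterises the limit law, but we have no closed form for it in general. Condition (D) is used only for the stable queues and for the existence and uniqueness of a stationary version. Some condition is needed there: if all times are deterministic and commensurable, the reduced system preserves the offset between the arrivals and the server, and has many stationary laws. It would be interesting to find the weakest such condition, and to obtain rates of convergence.

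\appendix
\section*{Appendix}

\section{Fluctuations and ergodicity}\label{app:A}

Recall that $R(t)$ is the largest residual time in $\Xi(t)$, and that $X$ stochastically dominates the interarrival times, the service times and $S$.

\begin{lemma}\label{lem:fluct}
For every initial state, every set $J$, and all $t,x,r\ge1$,
\begin{align}
\P\big[\Omega_J[0,t]>C_r(R(0)+x)\big]&\le C_r\Big((t+x)\,\P[X>x]+\Big(\frac{t+x}{x^2}\Big)^r\Big),\label{A1}\\
\E\big[\Omega_J[0,t]\big]&\le C\big(R(0)+\sqrt t\big),\label{A2}\\
\int_0^t\E[R(u)]\dd u&\le R(0)^2+Ct.\label{A3}
\end{align}
In a stationary system, $\P[R>x]\le C\,\E[X;X>x]$ for all $x\ge0$, and hence $\E[R]\le C$. The same bounds hold for $\beta_j$ in place of $\beta$.
\end{lemma}

\begin{proof}
Each $D_j$ is generated by a random walk $\Lambda$, namely the cumulative service times at $Q_j$. The first step is at most $R(0)$ plus a variable dominated by $X$. The later steps are i.i.d., with mean $b$ say, and are independent of $\Xi(0)$ and of the other walks. Put $\tilde\Lambda(n)=\Lambda(n)-nb$. For $n=D_j(t)$ we have $\Lambda(n)\le T_j(t)\le\Lambda(n+1)$, so
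\begin{equation}\label{sandwich}
\tilde\Lambda(n)\le\beta_j(t)\le\tilde\Lambda(n+1)+b .
\end{equation}
The same inequalities hold for $-\alpha_j(t)/\nu_j$, with $n=A_j(t)$ and the walk of arrival epochs.

We use the Fuk--Nagaev inequality \cite{fn} in its maximal form, which follows from truncation at $x$ and Bennett's inequality. For i.i.d.\ centred variables $\zeta_1,\dots,\zeta_n$ it states that
\[
\P\Big[\max_{l\le n}|\zeta_1+\dots+\zeta_l|>rx\Big]\le n\,\P[|\zeta_1|>x]+2\Big(\frac{\e\,n\Var\zeta_1}{rx^2}\Big)^r .
\]
Apply it to the later steps of each walk, with $x+C$ in place of $x$ and $n=\lceil C_r(t+x)\rceil$. Outside an event whose probability is bounded as in \eqref{A1}, we have $\Lambda(n)>t$ and $\max_{l\le n}|\tilde\Lambda(l)|\le R(0)+C_rx$. As $T_j(t)\le t$, only indices up to $n$ occur in \eqref{sandwich}. This proves \eqref{A1}. Integrating \eqref{A1} with $r=2$ over $x\ge\sqrt t$ gives \eqref{A2}.

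The initial residual times have expired by time $R(0)$. A later interval of length $\zeta$ contributes at most $\zeta^2/2$ to $\int R(u)\dd u$, and at most $\zeta\mathbf1\{\zeta>x\}$ to the time during which $R>x$. The number of steps of a walk that start in $[0,t]$ is bounded by a stopping time with mean at most $Ct$. Wald's identity gives \eqref{A3}, and also
\[
\int_0^t\P[R(u)>x]\dd u\le\min(R(0),t)+Ct\,\E[X;X>x].
\]
In a stationary system, average over the initial state, divide by $t$ and let $t\to\infty$.
\end{proof}

The next lemma is a form of Doeblin's argument. Let $\mathcal K_K$ be the set of states in which all queue lengths and residual times are at most $K$. A sequence of laws $\mu_n$ is \emph{tight} if $\liminf_n\mu_n(\mathcal K_K)\to1$ as $K\to\infty$.

\begin{lemma}\label{lem:doeblin}
Consider the polling model with fixed rates, in which a possibly empty set of queues is saturated and all other queues satisfy (D). Let $P^t$ be its semigroup. If $\mu_n$ is tight and $\sup_{t\le T}\|\mu_nP^t-\mu_n\|\to0$ for every $T$, then $\mu_n$ converges in total variation to a stationary law, and there is no other stationary law.
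\end{lemma}

\begin{proof}
Start in $\mathcal K_K$, with residual interarrival times $r_j\le K$. Consider the modified system in which each unsaturated queue receives only its first arrival. Let $\tau$ be the first time $t\ge K$ at which these queues are empty and the server is idle or begins a cycle. At time $K$ each of them holds at most $K+1$ customers, so at most $K+3$ further cycles are needed. Hence $\P[\tau\le T_0]\ge\frac12$ for some $T_0$ that depends only on $K$.

The time $\tau$ is independent of the next interarrival times $U_j'$. By (D), there is a $u_1>0$, not depending on $K$, with the following property. Given $\tau\in[K,T_0]$, the vector $(r_j+U_j'-\tau)_j$ has a density on the cube $\prod_j[u_1,u_1+1]$ that is bounded below by a positive constant depending only on $K$. When this vector lies in the cube, the true and the modified system agree up to time $\tau$, and the vector gives the residual interarrival times at $\tau$. Consequently
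\[
\bar P(\mathbf x,\cdot):=\frac1{T_0+1}\int_0^{T_0+1}P^t(\mathbf x,\cdot)\dd t\ \ge\ c_K\,\mu_\circ,\qquad \mathbf x\in\mathcal K_K,
\]
with $c_K>0$. Here $\mu_\circ$ is the law, averaged over one time unit, of the system started empty at the beginning of a cycle, with residual interarrival times uniform on the cube.

Suppose that $\mu=\mu_n-\mu_{n'}$ satisfies $\|\mu\|\ge2a>0$ for arbitrarily large $n,n'$. Its positive and negative parts have mass at least $a$, and are dominated by $\mu_n$ and $\mu_{n'}$. By tightness there is a $K$ such that both eventually give mass at least $a/2$ to $\mathcal K_K$. Then $\|\mu\bar P\|\le\|\mu\|-ac_K$, which contradicts $\|\mu\bar P-\mu\|\to0$. So $\mu_n$ is a Cauchy sequence, and its limit is stationary. Applying this to a sequence that alternates between two stationary laws shows that they are equal.
\end{proof}

\section{Properties of the limiting process}\label{app:B}

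In this appendix we prove Proposition~\ref{prop:limit}. Let $\varrho=1-\min_{j\in\bar G}m_j/M<1$. For a vector $\Delta$ indexed by $\bar G$, put $\osc\Delta=\max_{i,j}(\Delta_i-\Delta_j)$. Comparing $\Delta_j$ with the weighted mean of $\Delta$ gives
\begin{equation}\label{mean}
|\Delta_j|\le\varrho\,\osc\Delta+\frac1M\Big|\sum_{l\in\bar G}m_l\Delta_l\Big| .
\end{equation}

\paragraph{Step 1: two approximate solutions are close.}
Let $z,z'$ be $\eta$-solutions for the same input. Put $\Delta=z-z'$ and $E=\sup_{t\le T}\osc\Delta(t)$. By (S2) and \eqref{mean}, $|\Delta_j|\le\varrho E+C\eta$ for all $j$.

Fix $t$, $i$ and $j$. If $\Delta_i(t)\le0$ or $\Delta_j(t)\ge0$, then $\Delta_i(t)-\Delta_j(t)\le\varrho E+C\eta$. Otherwise, let $u$ be the infimum of the times $t'$ such that $\Delta_i>0>\Delta_j$ on $[t',t]$. On such an interval, $i$ is active for $z$ and $j$ is active for $z'$. Adding the two inequalities (S1) and using right-continuity gives
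\[
(\Delta_i-\Delta_j)(t)\le(\Delta_i-\Delta_j)(u)+2\eta .
\]
By (S0), $\Delta_i(u)\le2\eta$ or $\Delta_j(u)\ge-2\eta$. So again $\Delta_i(t)-\Delta_j(t)\le\varrho E+C\eta$. Hence $E\le C\eta$, and $|\Delta_j|\le C\eta$.

This proves uniqueness. If the input is changed by $\eta'$ in the supremum norm, an $\eta$-solution becomes an $(\eta+C\eta')$-solution. This gives the Lipschitz property.

\paragraph{Step 2: existence.}
Take a grid on $[0,T]$ such that the input oscillates by at most $\eta$ on each cell. Start at $z^0$ and keep $z$ constant between grid points. At the end of a cell $(u,t]$, put
\[
z_j(t)=\big(z_j(u)+\xi_j(u,t)-c\big)^+\quad(j\in G),\qquad z_*(t)=z_*(u)-c .
\]
By the intermediate value theorem, $c$ can be chosen so that (S2) holds exactly at $t$. Now $(z_j-\xi_j)(u,t)\ge-c$ for all $j$, with equality if $j=*$ or $z_j(t)>0$. So (S1) holds exactly between grid points. If $|c|\le\eta$, all jumps have size at most $2\eta$. If $|c|>\eta$, they all have the same sign, and their weighted sum is at most $C\eta$ in absolute value. Thus $z$ is a $C\eta$-solution. By Step~1, these paths converge uniformly as $\eta\to0$, and the limit is a solution. This completes the proof of part (i).

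\paragraph{Step 3: at most one stationary law.}
A solution restarted at time $u$, with $z_*$ reset to $0$, is the solution for the shifted input. So $Z$ is a Markov process. It suffices to show that two solutions $z,z'$ with the same paths \eqref{input} and different starting points satisfy $z_j(t)-z_j'(t)\to0$ almost surely for $j\in G$.

If $\sigma=0$, then $w\to-\infty$ and (S2) imply that both solutions vanish at some common time. They coincide from then on.

Let $\sigma>0$. Every coordinate $z_i$, $i\in G$, vanishes at arbitrarily large times. Otherwise $z_i-z_*-\xi_i$ would eventually be constant by (S1), and (S2) would give
\[
\sum_{j\in G}m_jz_j+\sigma z_i=w+\sigma\xi_i+\text{constant}\to-\infty,
\]
which is impossible. The same holds for $z'$. Add a constant to $z_*'$ so that $\Delta=z-z'$ satisfies $\sum_{\bar G}m_j\Delta_j=0$; this does not affect (S1). By part (i), $\Delta$ is bounded. Fix $t_0$ and $i\ne j$. At least one of $i,j$ lies in $G$, and the condition $\Delta_i>0>\Delta_j$ fails when $z_i=0$ ($i\in G$) or $z_j'=0$ ($j\in G$). So for large $t$ it fails somewhere in $[t_0,t]$. The argument of Step~1 with $\eta=0$ then gives $\osc\Delta(t)\le\varrho\sup_{u\ge t_0}\osc\Delta(u)$. Hence $\limsup_t\osc\Delta(t)=0$, and $\Delta\to0$ by \eqref{mean}. This proves part (ii).

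\paragraph{Step 4: no mass on the boundary.}
For $j\in\bar G$, put $x_j=\xi_j+(w-\sum_Gm_l\xi_l)/M$ and $y_j=Z_j-x_j$. Since $\sum_{\bar G}m_jx_j=w$, (S2) shows that $\sum_{\bar G}m_jy_j$ is nondecreasing. By (S1), an active index has the smallest increment of $y$.

Fix a nonempty set $K\subset G$, and suppose that $K=\{j\in G:Z_j(1)=0\}$. For $u$ close to $1$, all indices outside $K$ are active on $[u,1]$. So the weighted mean of $y_j(u,1)$ over $K$ is at least the weighted mean over $\bar G$, which is nonnegative. Therefore
\[
\sum_{j\in K}m_jx_j(u,1)\le\sum_{j\in K}m_jZ_j(u,1)\le0\qquad\text{for all $u<1$ close to $1$.}
\]
The left-hand side is an increment of a Brownian motion with drift, whose variance is at least $v(\sum_Km_j/M)^2>0$. This event has probability zero, which proves part (iii).

\section{The exit probability from a wedge}\label{app:C}

We use the contour-integral representation of Sommerfeld \cite{sommerfeld}. After a rotation, the wedge is $\{0<\varphi<\Theta\}$ and the drift is $-\gamma\e^{\ii\omega}$. The definitions of the angles imply $|\varphi-\omega|<\pi$ for all $\varphi\in[0,\Theta]$.

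\begin{lemma}\label{lem:wedge}
The probability that standard planar Brownian motion with this drift, started at $r\e^{\ii\varphi}$, leaves the wedge through the side $\varphi=0$ equals the right-hand side $h(r,\varphi)$ of \eqref{two}.
\end{lemma}

\begin{proof}
For $x>0$ and real $\phi$, consider
\begin{equation}\label{contour}
\frac1{4\Theta\ii}\int_{\mathcal C}\e^{-x\cos(\zeta-\phi)}\cot\frac{\pi\zeta}{2\Theta}\dd\zeta ,
\end{equation}
where $\mathcal C$ runs from $\phi-\ii\infty$ to $\phi+\ii\infty$ and meets the real axis only at $\Theta$. Move $\mathcal C$ to the line $\zeta=\phi+\ii t$. The real part of the cotangent on this line is
\[
\frac{\sin(\pi\phi/\Theta)}{\cosh(\pi t/\Theta)-\cos(\pi\phi/\Theta)},
\]
and its imaginary part is odd in $t$. This gives the integral in \eqref{J}. The poles $2n\Theta$ that are crossed have residue $2\Theta/\pi$ for the cotangent, and give the two sums. So \eqref{contour} equals $\J(x,\phi)$.

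The contour can be kept fixed while $\phi$ varies locally. Hence $\J$ is smooth, and $\J(\gamma r,\varphi\pm\omega)$ is a superposition of the functions $\e^{-\gamma r\cos(\zeta-\varphi\mp\omega)}$, each of which solves $\nabla^2u=\gamma^2u$. It follows that $h$ is annihilated by the generator of the Brownian motion with drift.

The substitutions $\zeta\mapsto2\Theta-\zeta$ and $\zeta\mapsto-\zeta$ in \eqref{contour}, the second followed by a shift of the contour across the pole at $0$, give
\[
\J(x,\phi)+\J(x,2\Theta-\phi)=0,\qquad \J(x,\phi)+\J(x,-\phi)=\e^{-x\cos\phi}.
\]
Therefore $h(r,\Theta)=0$ and $h(r,0)=1$.

Next we show that $h$ is bounded. We have $\int_0^\infty|\sin a|/(\cosh t-\cos a)\dd t\le\pi$, so the integral term in \eqref{J} is at most $\frac12\e^{-x}$ in absolute value. Each exponential in the sums has the form $\e^{-x\cos\phi'}$ with $|\phi'|\le|\varphi-\omega|<\pi$. This is clear for $\phi=\varphi-\omega$. For $\phi=\varphi+\omega$, the first sum has $|\phi'|\le-\omega-\varphi\le\varphi-\omega$, and the second has $0<\phi'\le\varphi+\omega-2\Theta\le\omega-\varphi$. After multiplication by $\e^{\gamma r\cos(\varphi-\omega)}$, each of these finitely many terms is at most $1$.

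Thus $h$ is bounded, and it is continuous on the closed wedge minus the apex. The Brownian motion exits in finite time and almost surely not at the apex. Optional stopping completes the proof.
\end{proof}

\end{document}
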